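\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\vol}{{\rm vol}}
\newcommand{\cs}{{\rm cs}}
\newcommand{\li}{{\rm Li}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\SL}{{\rm SL}(2,\C)}
\newcommand{\PSL}{{\rm PSL}(2,\C)}
\newcommand{\dV}{z_k\frac{\partial V}{\partial z_k}}

\begin{document}

\title{Optimistic limits of Kashaev invariants\\ and the Pl\"ucker relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho, Kim and Kim proved that the critical values of the potential function of a link diagram
are complex volumes of representations, and that the complex volume of a hyperbolic link is
one of these values as soon as a critical point exists.

We give a short proof. The critical point equations say that a certain cochain on the 2-sphere
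is closed. It is therefore exact, and its exactness is the Pl\"ucker relation for four vectors in
$\C^2$. The representation, its complex volume and the geometric solution are all read off from
these vectors. We also correct an assertion about boundary-parabolicity in the original statement.
\end{abstract}

\section{Introduction}\label{sec1}

The volume conjecture of Kashaev \cite{Kas}, in the complex form of \cite{MMOTY}, predicts that the
growth of the Kashaev invariants of a hyperbolic link $L$ determines its {\it complex volume}
$\vol(L)+i\,\cs(L)$. A formal saddle point approximation replaces the growth rate by a critical
value of a sum of dilogarithms, known as the {\it optimistic limit}. Yokota \cite{Yok} identified this
value with the complex volume for suitable knot diagrams. Cho, Kim and Kim \cite{CKK} then found a
version for arbitrary link diagrams, which is the subject of this article.

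Fix a diagram of $L$ and let $V(z_1,\ldots,z_n)$ be its potential function, recalled in
Section \ref{sec2}. Put
$$
\mathcal{H}:=\left\{\left.\exp\Big(\dV\Big)=1\ \right|\ k=1,\ldots,n\right\},\qquad
V_0:=V-\sum_{k=1}^n\Big(\dV\Big)\log z_k .
$$
Let $\mathcal{S}$ be the set of solutions $\z$ of $\mathcal{H}$ at which no dilogarithm in $V$ has
argument $0$, $1$ or $\infty$. Such a solution gives shapes to the tetrahedra of the
{\it octahedral triangulation} of $\mathbb{S}^3\backslash(L\cup\{\text{two points}\})$.
In Section \ref{sec3} we describe this triangulation and prove the following.

\begin{pro}\label{pro1}
The shapes given by any $\z\in\mathcal{S}$ satisfy Thurston's gluing equations, so they have a holonomy
representation $\rho_\z:\pi_1(\mathbb{S}^3\backslash L)\to\PSL$. Each meridian is sent to a parabolic element
or to the identity. If $L$ is a knot, or if no meridian is sent to the identity, then $\rho_\z$ is
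boundary-parabolic.
\end{pro}

Zickert \cite{Zic} defined the complex volume $\vol(\rho)+i\,\cs(\rho)$ of a boundary-parabolic
representation $\rho$. The main theorem of \cite{CKK}, which we prove in Section \ref{sec4},
computes it by $V_0$.

\begin{thm}[Cho--Kim--Kim]\label{thm1}
Let $L$ be a hyperbolic link with a diagram for which $\mathcal{S}\neq\emptyset$.
\begin{enumerate}
\item[\rm(a)] Modulo $4\pi^2$, the function $V_0$ is well defined on $\mathcal{S}$ and constant on each
path component.
\item[\rm(b)] We have
$$V_0(\z)\equiv i\,(\vol(\rho_\z)+i\,\cs(\rho_\z))\pmod{\pi^2}$$
for every $\z\in\mathcal{S}$ at which the right side is defined, that is, at which $\rho_\z$ is
boundary-parabolic.
\item[\rm(c)] There is a path component $\mathcal{S}_0$ of $\mathcal{S}$ on which
$$V_0\equiv i\,(\vol(L)+i\,\cs(L))\pmod{\pi^2}.$$
\end{enumerate}
\end{thm}

The wording of (b) contains a correction. In \cite{CKK} it is asserted that $\rho_\z$ is always
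boundary-parabolic, because completeness along a meridian implies completeness along the longitude.
This implication fails when the meridian is sent to the identity, and Section \ref{sec5} gives a solution
for the Borromean rings with a loxodromic longitude. Part (b) covers all solutions for which the original
formula has a meaning.

The original proof has three parts. The gluing equations are derived from cusp diagrams, for four classes
of edges and three patterns of crossings. Zickert's formula is then evaluated from twenty-four equations,
again split into three patterns. Finally, (c) is deduced from a theorem on essential edges \cite{ST},
a cusped version of a theorem of Luo, Tillmann and Yang \cite{LTY}, and volume rigidity \cite{Fra}.

Later work made the geometry more explicit. Cho \cite{Cho} built solutions from representations using the
shadow-colorings of Inoue and Kabaya \cite{IK}. Kim, Kim and Yoon studied the gluing equations in
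\cite{KKY1} and computed Ptolemy coordinates from the resulting developing map in \cite{KKY2}.
The work closest to ours is that of McPhail-Snyder. In \cite{McP1} he flattens the triangulation by
logarithms of variables attached to the diagram, building on an earlier verification of the gluing equations.
In \cite{McP2} he relates these variables to representations by checking rational identities at positive
and negative crossings. Both papers also treat non-parabolic meridians, which we do not.

Our proof starts instead from the observation that $\mathcal{H}$ is equivalent to a factorization
(Lemma \ref{factor}), because $H^1(\mathbb{S}^2;\C^*)$ is trivial. The factorization is the Pl\"ucker relation for
one table of determinants, (\ref{table}) below. Reading the table forwards proves Proposition \ref{pro1}
and (b), and reading it backwards proves (c). No gluing equation is written down, no cusp diagram or case
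analysis of crossing patterns is needed, and the results of \cite{Fra,LTY,ST} are not used. Apart from standard facts, we quote
only what gives the statement its meaning: the triangulation, and Zickert's general formula for
$\vol(\rho)+i\,\cs(\rho)$.

Several ingredients are borrowed. Determinants on edges are the Ptolemy coordinates of \cite{Zic,GTZ}.
Parameters for regions and crossings occur in the flattenings of \cite{CKK,McP1}, and the cancellation in the
proof of (b) is a uniform version of the one in \cite{Yok,CKK}. In the proof of (c), the expression of $z_k$ as a
ratio of determinants comes from \cite{Cho,McP2}, the separation of vertices by a given solution is the idea of
\cite{ST}, and the generic choice of two vectors is as in \cite{IK,LTY}.

\section{Potential function and its factorization}\label{sec2}

Let $D\subset\mathbb{S}^2$ be the diagram. Since $L$ is neither split nor trivial, $D$ is connected and every
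component has both an over-crossing and an under-crossing. Only part (c) uses hyperbolicity beyond this.

The {\it sides} $k=1,\ldots,n$ of $D$ are the edges of the underlying 4-valent graph, and the side $k$ carries
the variable $z_k$. Each crossing has four {\it corners}. A corner $c$ determines a crossing $x$, a region $r$,
a side $o$ of the over-strand and a side $u$ of the under-strand. The letters $x,r,o,u$ always refer in this way
to the corner under discussion. We call the two sides of $c$ {\it first} and {\it second} in the counterclockwise
order about $x$, and put $\sigma_c=1$ if $u$ is second and $\sigma_c=-1$ if $u$ is first. The potential
function of \cite{CKK} is
$$V=\sum_c\sigma_c\,\li(y_c),\qquad y_c:=\frac{z_u}{z_o}.$$
A kink has a corner with $u=o$, so the assumption $\mathcal{S}\neq\emptyset$ excludes kinks.

For numbers $f_k$ attached to the sides, write $\delta_cf:=f_u-f_o$. Thus $\sigma_c\,\delta_cf$ is the value of
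$f$ on the second side minus its value on the first. Since $y\,\li'(y)=-\log(1-y)$, we have
\begin{equation}\label{deriv}
\sum_k f_k\,\dV=-\sum_c\sigma_c\,(\delta_cf)\log(1-y_c).
\end{equation}

\begin{lem}\label{factor}
A point $\z\in(\C^*)^n$ lies in $\mathcal{S}$ if and only if there are nonzero numbers $w_r$ for the regions
and $t_x$ for the crossings such that
\begin{equation}\label{wt}
1-y_c=w_r\,t_x\qquad\text{at every corner }c.
\end{equation}
\end{lem}

\begin{proof}
Both conditions require $y_c\neq1$ for all $c$, so assume this. Choose a point in each region and draw an
oriented arc from it to the crossing through each corner of the region. These arcs cut $\mathbb{S}^2$ into
quadrilaterals, one around each side, and $c\mapsto1-y_c$ is a 1-cochain of this cell complex with values
in $\C^*$.

Around the quadrilateral of $k$ the four arcs alternate in direction, and $k$ is alternately the first and the
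second side of the four corners. By (\ref{deriv}), the value of the coboundary on this quadrilateral is therefore
$\exp(\dV)^{\pm1}$. So $\mathcal{H}$ says that the cochain is closed, while (\ref{wt}) says that it is the
coboundary of the 0-cochain $(w_r^{-1},t_x)$. On a sphere, closed 1-cochains and coboundaries are the same.
\end{proof}

\begin{lem}\label{telescope}
For any numbers $f_k$, $g_x$ and $g_r$ attached to the sides, crossings and regions,
$$\sum_c\sigma_c\,(\delta_cf)\,(g_x+g_r)=0.$$
\end{lem}

\begin{proof}
The corners at a crossing form a cycle in which the second side of each corner is the first side of the next.
So do the corners of a region. Hence the coefficient of each $g_x$ and each $g_r$ is a telescoping sum.
\end{proof}

\section{Octahedral triangulation and its holonomy}\label{sec3}

We recall the triangulation from \cite[Section 3]{Wee} and \cite[Section 3]{CKK}, indexing it by corners.
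Place $L$ near $\mathbb{S}^2\times\{0\}$ in $\mathbb{S}^2\times\mathbb{R}=\mathbb{S}^3\backslash\{\pm\infty\}$.
Each corner $c$ has a tetrahedron $\Delta_c$ with ordered vertices $U,O,S,N$. They lie on the under-strand,
on the over-strand, at $-\infty$ and at $+\infty$, respectively. The edge $UO$ joins the two strands at $x$,
the edge $SN$ is the vertical line through $r$, and the other four edges are vertical rays from the sides $u$ and $o$.
When a side $k\in\{u,o\}$ is being considered, $K\in\{U,O\}$ denotes the vertex on it. There are two kinds of gluings.
\begin{enumerate}
\item[(G1)] Adjacent corners at a crossing are glued along $UON$ if the under-strand separates them,
and along $UOS$ if the over-strand does.
\item[(G2)] The corners at the two ends of a side $k$, on the same bank of $k$, are glued along $KSN$.
\end{enumerate}
The result is an ideal triangulation $\mathcal{T}$ of $\mathbb{S}^3\backslash(L\cup\{\pm\infty\})$, a manifold with
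the same fundamental group as $\mathbb{S}^3\backslash L$. The four tetrahedra at a crossing form the octahedron
ABCDEF of \cite{CKK}, with $U={\rm E}$, $O={\rm F}$, $S\in\{{\rm A},{\rm C}\}$ and $N\in\{{\rm B},{\rm D}\}$.
We use the following features of the construction.
\begin{enumerate}
\item[(T1)] The gluings respect the vertex orders. The order of $\Delta_c$ gives the orientation of
$\mathbb{S}^3$ exactly when $\sigma_c=1$.
\item[(T2)] As edges of $\mathcal{T}$, the edges $UO$, $US$, $ON$ depend only on $x$, the edge $SN$ only on $r$,
and the edges $KS$, $KN$ only on $k$.
\item[(T3)] The two faces $KSN$ on the two banks of $k$ form a vertical strip pierced by $k$.
They meet the boundary torus in a meridian.
\end{enumerate}

We represent points of $\mathbb{CP}^1$ by vectors in $\C^2$, denote a vertex and its vector by the same letter,
and write $[XY]:=\det(X,Y)$. A solution $\z$ gives $\Delta_c$ the cross-ratio
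\begin{equation}\label{cross}
\frac{[UN][OS]}{[US][ON]}=y_c ,
\end{equation}
that is, the shape parameter $y_c^{\sigma_c}$ of \cite{CKK}. Let $\widetilde{\mathcal{T}}$ be the universal cover with its ideal
vertices added. When the gluing equations hold, the tetrahedra develop to a map from the vertices of
$\widetilde{\mathcal{T}}$ to $\mathbb{CP}^1$ with the cross-ratios (\ref{cross}). This {\it developing map} is
unique up to $\PSL$, and $\rho_\z$ is by definition the representation for which it is equivariant.

Recall that six nonzero numbers are the determinants of four vectors exactly when they satisfy the Pl\"ucker relation
$$[US][ON]=[UN][OS]+[UO][SN].$$
Also, two triples of vectors with the same three nonzero determinants differ by a unique element of $\SL$.
Now consider the table
\begin{equation}\label{table}
\begin{array}{lll}
{[US]}=1,\qquad&{[UN]}=z_u,\qquad&{[UO]}=t_x,\\[2pt]
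{[OS]}=1/z_o,\qquad&{[ON]}=1,&{[SN]}=w_r.
\end{array}
\end{equation}
Its cross-ratio is $y_c$, and {\it its Pl\"ucker relation is the factorization} (\ref{wt}).

\begin{proof}[Proof of Proposition \ref{pro1}]
By Lemma \ref{factor}, we can give each $\Delta_c$ four vectors satisfying (\ref{table}).
The determinants of the face $UON$ depend only on $x$ and $u$, and those of $UOS$ only on $x$ and $o$.
Those of $KSN$ are $(1,z_k,w_r)$ if $K=U$ and $(1/z_k,1,w_r)$ if $K=O$. So each gluing is realized by a unique
matrix in $\SL$ which matches the three vectors of the face, with one exception: when (G2) identifies a vertex $U$ with a
vertex $O$, the matrix sends $U$ to $z_kO$.

The product of these matrices around an edge preserves the lines at both ends of the edge. It also fixes one of the
two vectors. Indeed, $S$ and $N$ are never rescaled, and an edge $UO$ meets only gluings of type (G1).
An element of $\SL$ with two invariant lines and an eigenvalue 1 is the identity. Hence the gluing equations hold.
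Moreover, the vectors develop equivariantly over $\widetilde{\mathcal{T}}$, giving a vector at each vertex over
$\pm\infty$ and a line at each vertex over $L$.

Orient a component $C$ of $L$. For a side $k$ of $C$, put $\epsilon_k=1$ if $k$ runs from an under-crossing to an
over-crossing, $\epsilon_k=-1$ in the opposite case, and $\epsilon_k=0$ otherwise. The product of the matrices along a loop on the
boundary torus of $C$ preserves the line at that vertex. By (T3), the vector on this line acquires the factor
$z_k^{\epsilon_k}$ whenever the loop crosses the meridian at $k$ forwards, and the inverse factor whenever it crosses backwards.
So a meridian has the eigenvalue 1, and a longitude has the eigenvalue
\begin{equation}\label{long}
\lambda_C=\prod_{k\subset C}z_k^{\epsilon_k}.
\end{equation}
In particular, the image of a meridian is parabolic or trivial. If it is parabolic, the whole peripheral subgroup
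commutes with it and so maps to a parabolic subgroup. If $L$ is a knot and it is trivial, then $\rho_\z$ is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

\begin{proof}[Proof of {\rm(a)}]
On $\mathcal{S}$ we have $\dV\in2\pi i\Z$, so the branch of $\log z_k$ does not affect $V_0$ modulo $4\pi^2$.
By (\ref{deriv}),
$$V_0=\sum_c\sigma_c\big(\li(y_c)+(\log z_u-\log z_o)\log(1-y_c)\big).$$
Another branch of $\li(y_c)$ differs by $2\pi im\log y_c$ modulo $4\pi^2$, for an integer $m$, and the accompanying
branch of $\log(1-y_c)$ differs by $-2\pi im$. The total change is
$\pm2\pi im(\log y_c-\log z_u+\log z_o)\in4\pi^2\Z$. Thus $V_0$ is well defined.

Since $\mathcal{S}$ is Zariski open in an algebraic set, any two points of a path component are joined by a piecewise smooth
path. Continue all branches along it. Each $\dV\in2\pi i\Z$ is then constant, so
$dV_0=-\sum_k\log z_k\;d(\dV)=0$ along the path.
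\end{proof}

For (b) we need Zickert's formula, in which $\log$ and $\li$ are the principal branches.

\begin{thm}[Zickert \cite{Zic}]\label{zickert}
Let $\rho$ be a boundary-parabolic representation of an oriented 3-manifold with an ideal triangulation whose gluings
respect vertex orders. Suppose that vectors in $\C^2$, taken up to sign, are assigned $\rho$-equivariantly to the ideal vertices of the
universal cover, and are pairwise independent on each tetrahedron. Attach to each edge $XY$ the number
$\ell_{XY}=\frac12\log([XY]^2)$. For a tetrahedron with vertices $0,1,2,3$, orientation sign $\sigma$ and cross-ratio
$y=[03][12]/([02][13])$, define integers $p,q$ by
\begin{align*}
\log y+p\pi i&=\ell_{03}+\ell_{12}-\ell_{02}-\ell_{13},\\
-\log(1-y)+q\pi i&=\ell_{02}+\ell_{13}-\ell_{01}-\ell_{23}.
\end{align*}
Then $i(\vol(\rho)+i\,\cs(\rho))$ is congruent modulo $\pi^2$ to the following sum over the tetrahedra:
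\begin{equation}\label{formula}
\sum\sigma\Big(\li(y)-\frac{\pi^2}{6}+\frac12(\log y+p\pi i)\log(1-y)+\frac12\,q\pi i\log y\Big).
\end{equation}
For the holonomy of a complete hyperbolic structure of finite volume, $\vol(\rho)+i\,\cs(\rho)$ is the complex
volume of the manifold.
\end{thm}

Spherical ends are allowed in \cite{Zic}. Removing the points $\pm\infty$ does not change the relative fundamental class
of $\rho$, on which the invariant depends, because the classifying map can be taken constant on balls around them.

\begin{proof}[Proof of {\rm(b)}]
Keep the developed vectors at the vertices over $\pm\infty$. Since $\rho_\z$ is boundary-parabolic, the stabilizer of
a vertex over $L$ acts on its line by $\pm1$. So we can choose vectors on these lines equivariantly up to sign,
and Theorem \ref{zickert} applies by (T1). By (T2), we may define
$$f_k:=\ell_{KN}-\ell_{KS},\qquad g_x:=\ell_{US}+\ell_{ON}-\ell_{UO},\qquad g_r:=-\ell_{SN}.$$
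For every corner, the equations for $p$ and $q$ then read
$$\log y_c+p\pi i=\delta_cf,\qquad q\pi i=\log(1-y_c)+g_x+g_r.$$
Put $\zeta_k:=\log z_k$. The ratio $[KN]/[KS]=z_k$ in (\ref{table}) is unaffected by rescaling $K$,
so $f_k\equiv\zeta_k\pmod{\pi i}$.

As $\log y_c\equiv\delta_c\zeta\pmod{2\pi i}$, replacing $\log y_c$ by $\delta_c\zeta$ in the last term of
(\ref{formula}) changes nothing modulo $\pi^2$. Also $\sum_c\sigma_c=0$. Therefore
\begin{align*}
i(\vol(\rho_\z)+i\,\cs(\rho_\z))
&\equiv V+\sum_c\sigma_c\,\frac{\delta_cf+\delta_c\zeta}{2}\,\log(1-y_c)
+\frac12\sum_c\sigma_c\,(\delta_c\zeta)(g_x+g_r)\\
&=V-\sum_k\frac{f_k+\zeta_k}{2}\;\dV ,
\end{align*}
by (\ref{deriv}) and Lemma \ref{telescope}. Since $\frac12(f_k-\zeta_k)\in\frac{\pi i}{2}\Z$ and $\dV\in2\pi i\Z$,
this is congruent to $V_0(\z)$ modulo $\pi^2$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Let $\rho$ be the holonomy of the complete structure. By (a) and (b), it suffices to find $\z\in\mathcal{S}$
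with $\rho_\z=\rho$. Lift $\rho$ to $\SL$ by giving every Wirtinger generator the trace 2. This respects the
Wirtinger relations, since they are conjugations.

Assign to each vertex of $\widetilde{\mathcal{T}}$ over $L$ the line in $\C^2$ fixed by its stabilizer.
Distinct vertices get distinct lines, because these are the centers of disjoint horoballs. The vertices $U$ and $O$ of a
tetrahedron of $\widetilde{\mathcal{T}}$ are distinct, because the developing map of any point of
$\mathcal{S}\neq\emptyset$ separates them. The vertices over $\pm\infty$ form two free orbits. Choose a vector
at one vertex of each orbit and extend equivariantly. If the two choices, made in turn, avoid finitely many lines,
then every tetrahedron has four distinct lines.

Now read (\ref{table}) backwards. Put
$$w_r:=[SN],\qquad z_k:=\frac{[KN]}{[KS]},$$
where $K$ is any nonzero vector on its line. These numbers do not depend on the lifts to $\widetilde{\mathcal{T}}$.
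Nor does $z_k$ depend on the bank of $k$. Indeed, by (T3) the two faces at $k$ have lifts carrying $(K,S,N)$ and
$(K,\rho(m)S,N)$, where $m$ is a meridian at $K$. As $\rho(m)$ has trace 2, it fixes the vector $K$, so it preserves
$\det(K,\cdot\,)$.

In each tetrahedron, scale $U$ and $O$ so that $[US]=[ON]=1$. Then $[UN]=z_u$ and $[OS]=1/z_o$. This scaling is
thus determined by the face $UON$ alone, and also by the face $UOS$ alone. Hence $[UO]$ is unchanged across (G1), and it is a
number $t_x\neq0$ depending only on the crossing. So (\ref{table}) holds, and its Pl\"ucker relation gives
$\z\in\mathcal{S}$ by Lemma \ref{factor}. Our lines form a $\rho$-equivariant map with the cross-ratios (\ref{cross}),
so $\rho_\z=\rho$.
\end{proof}

\section{Example of the Borromean rings}\label{sec5}

This section is not needed for the proof. It shows that $\rho_\z$ can fail to be boundary-parabolic for a
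hyperbolic link.

Draw the Borromean rings as three circles $A,B,C$ in the position of a Venn diagram, with $A$ over $B$,
$B$ over $C$, and $C$ over $A$. Assign values to the sides as follows.
\begin{center}
\begin{tabular}{|c|l|}\hline
sides of $A$ & $3$ outside $B$, \ $-3$ inside $B$\\\hline
sides of $B$ & $2$ outside $A$, \ $-2$ inside $A$\\\hline
sides of $C$ & $4$ outside both $A$ and $B$, \ $-12$ inside $A$ only,\\
& $-4$ inside both, \ $12$ inside $B$ only\\\hline
\end{tabular}
\end{center}
Put $w_r=5$ if $r$ lies inside exactly one of $A$ and $B$, and $w_r=1$ otherwise. The values of $1-y_c$ are then
the following.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
crossing & corners with $w_r=1$ & corners with $w_r=5$ & $t_x$\\\hline
$A$ over $B$ & $1-2/3$ & $1+2/3$ & $1/3$\\\hline
$B$ over $C$ & $1-4/2$ & $1-12/2$ & $-1$\\\hline
$C$ over $A$ & $1-3/4$ & $1+3/12$ & $1/4$\\\hline
\end{tabular}
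\end{center}
So (\ref{wt}) holds and $\z\in\mathcal{S}$. Orient $C$ so that its sides come in the order listed.
By (\ref{long}), its longitude has the eigenvalue
$$\lambda_C=\frac{4\cdot(-4)}{(-12)\cdot12}=\frac19 ,$$
and is therefore loxodromic. Thus $\rho_\z$ is not boundary-parabolic, and Zickert's complex volume is not defined for it
as a representation of this link group. Part (a) of Theorem \ref{thm1} still applies to such solutions.

\end{document}
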